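# Optimal scar functions in the Bunimovich stadium billiard, including orbits through the junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scar functions are states that live on an unstable periodic orbit and have the least possible energy dispersion. Existing constructions need a smooth boundary around each bounce. This fails for stadium orbits that hit a junction between an arc and a straight wall. Here we determine the minimum dispersion for every unstable periodic orbit. It is asymptotic to $2\pi\lambda_u\lambda_s/[(\lambda_u+\lambda_s)\ln k]$, where $\lambda_u,\lambda_s$ are one-sided exponents of a piecewise linear monodromy. It is attained at every large wavenumber $k$ by an explicit boundary function whose phase contains the nonlinear dynamics to all orders. The lower bound rests on the fact, proved here, that diffraction by the curvature jump cannot trap a wave.

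## 1 Introduction

Heller [1] observed that many eigenfunctions of the stadium billiard [2] are enhanced along short unstable periodic orbits (**PO**s). To describe such states, Vergini and Carlo [3] introduced scar functions. Carlo, Vergini and Lustemberg [4] reduced them to the boundary of the stadium. They also corrected them for the bending of the stable and unstable manifolds, by means of a Taylor expansion and a heuristic average.

Vergini and Schneider [5] later optimised the construction with a sinusoidal window in time, which leads to the dispersion $\pi\lambda/\ln k$ for an orbit with Lyapunov exponent $\lambda$. Eswarathasan and Nonnenmacher [6] proved that every constant larger than $\pi\lambda$ can be achieved on a smooth surface without boundary. Logarithmic lower bounds with unspecified constants were obtained by Burq and Zworski [7] and, allowing reflections at smooth walls, by Christianson [8].

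All these results use a smooth dynamics near the orbit. The curvature of the stadium jumps at four junctions, and some short POs, such as the double diamond, reflect exactly there. These edge orbits have been studied in the trace formula [9]. They have no monodromy matrix and no smooth normal form, and diffraction is not a small correction for a wave packet centred on them. Smoothing the junctions can even make them stable (see [10] and Section 3.4). Our goal is to treat all orbits, with the exact constant.

Let $\Omega$ be the stadium or, more generally, the convex hull of finitely many discs. Let $\gamma$ be a PO that has a bounce in the interior of an arc and is not inscribed in a single circle. In the stadium this excludes only the bouncing ball orbits. Section 2.1 assigns to $\gamma$ two exponents per unit length, which both equal $\lambda$ if $\gamma$ avoids the junctions. We put
$$T=\frac{\ln k}{2}\Big(\frac1{\lambda_u}+\frac1{\lambda_s}\Big).\tag{1}$$

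Write $h=1/k$. A Dirichlet state $\psi\in H^2\cap H^1_0(\Omega)$ has dispersion $\sigma=\|(\Delta+k^2)\psi\|/(2k\|\psi\|)$ and boundary function $\varphi=h\partial_n\psi$. For a fixed real window $\chi_0\in C_c^\infty(\mathbb R)$ of unit norm, the isometry
$$\mathcal W\varphi(q,p)=(2\pi)^{-1/2}h^{-3/4}\int\varphi(q')\,\chi_0\Big(\frac{q'-q}{\sqrt h}\Big)e^{-ip(q'-q)/h}\,dq'$$
defines the Husimi distribution $|\mathcal W\varphi|^2$ in Birkhoff coordinates.

A sequence of normalised states with $k\to\infty$ is *confined* to $\gamma$ if its Husimi mass outside every fixed neighbourhood of the bounces is $o(1/\ln k)$. The images of $\gamma$ under time reversal and under symmetries of the table may be included. This threshold is natural, since on surfaces of revolution even exact eigenfunctions can have only $O(1/\ln k)$ of their mass away from a hyperbolic orbit [11].

**Theorem.**

(a) *For every large $k$ there is a scar function, given on the arcs by Eq (13), with*
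$$\sigma=\frac{\pi}{T+O(\ln\ln k)}.$$
*After normalisation these functions are confined to $\gamma$.*

(b) *Every sequence confined to $\gamma$ satisfies $\liminf\sigma T\ge\pi$.*

For orbits that avoid the junctions, (a) is the billiard counterpart of [5, 6]. For orbits through a junction we know of no earlier version of either part.

Section 2 describes the motion near $\gamma$ and builds waves on the domain. Section 3 passes to the boundary, proves the theorem and gives examples. Section 4 contains the conclusions. Constants $c,C>0$ are independent of $k$.

## 2 Scar functions on the billiard domain

Let $X(q)$ be the boundary, parametrised counterclockwise by arclength, with tangent $\mathbf t$ and outer normal $\mathbf n$. The origin is interior, so $X\cdot\mathbf n\ge c$. The bounces of $\gamma$ are $\rho_j=(q_j,p_j)$, with $p_j=\sin\theta_j$. Chord $j$ joins bounces $j$ and $j+1$ and has length $\ell_j$. We take as period $L$ twice the primitive length, and we choose bounce $0$ inside an arc.

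A neighbouring trajectory is described by $y_j=(-1)^j\cos\theta_j\,\delta q_j$ and $v_j=(y_{j+1}-y_j)/\ell_j$. The slope $v_j$ is $(-1)^{j+1}$ times the change in the direction angle. To first order the mirror equation gives
$$v_j-v_{j-1}=-\frac{2}{d_j}N_j(y_j),\qquad
N_j(y)=\begin{cases}0&\text{on a straight wall},\\ y&\text{inside an arc},\\ \tfrac12(y+\epsilon_j|y|)&\text{at a junction}.\end{cases}\tag{2}$$
Here $d_j=R_j\cos\theta_j$, $R_j$ is the radius of the arc, and $\epsilon_j$ is the sign of $y$ on the side of the arc.

The billiard map $\mathcal B$ agrees with (2) up to a quadratic error. We denote by $M$ the piecewise linear map over one period, and by $\mathcal P$ the exact return map at bounce $0$.

### 2.1 Following the manifolds through a junction

We adapt the invariant cone method [12]. Call a bounce *curved* if it lies inside an arc or at a junction. The discs are contained in $\Omega$, so both chords at a curved bounce have length at least $2d_j$. The path length between consecutive curved bounces therefore satisfies
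$$\tau_i\ge2\max(d_i,d_{i+1}).\tag{3}$$
Thus the intervals of half-length $d_j$ around the curved bounces do not overlap. They leave at least one gap. Otherwise each chord would have length $2d_j=2d_{j+1}$, and $\gamma$ would be inscribed in one circle.

A gap of length $l$ and the interval around an arc bounce act on $(y,v)$ respectively by
$$\begin{pmatrix}1&l\\0&1\end{pmatrix},\qquad-\begin{pmatrix}1&0\\2/d_j&1\end{pmatrix}.\tag{4}$$
The interval around a junction acts by the second matrix if $\epsilon_j(y+d_jv)\ge0$, and otherwise by the first with $l=2d_j$. Every itinerary of such choices gives, over a period, plus or minus a matrix with positive entries and determinant one.

Let $C_+=\{y,v\ge0\}$ and $C_-=-C_+$. The itinerary is constant on each of these cones. At a junction **both** are mapped into $C_{-\epsilon_j}$. This is the folding of the manifolds familiar from the symbolic dynamics of the stadium [13].

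By the Perron–Frobenius theorem, $C_+\cup C_-$ contains exactly one invariant half-line of $M$ if $\gamma$ hits a junction, and two opposite ones otherwise. We call these *unstable*. Time reversal gives the *stable* half-lines in $\{yv\le0\}$. We define $\lambda_u,\lambda_s>0$ by letting
$$\mu_u=e^{\lambda_uL}\quad\text{and}\quad\mu_s^{-1}=e^{-\lambda_sL}$$
be the corresponding multipliers.

The half-lines lie in the interior of their cones. Along them $v\ne0$ on every chord and $y\neq0$ at every curved bounce, so $M$ is linear near them. There are no other invariant half-lines, because the eigenvectors of a positive matrix lie inside these cones. Since $M$ induces an orientation preserving homeomorphism of the circle of directions, every other direction moves from a stable half-line to an unstable one.

We will need an escape function, in the spirit of [14]. Let $\rho$ be Birkhoff coordinates centred at $\rho_0$, and let $(u,s)$ be eigencoordinates of $M$ near an unstable half-line. For large $C$, the function $\max(u-C|s|,0)$ is supported where $M$ is linear, and $M$ increases it by at least the factor $\mu_u$.

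Let $\Lambda_+$ be the sum of these functions over the unstable half-lines, and define $\Lambda_-$ likewise for $M^{-1}$. Replacing $\Lambda_+$ by $\Lambda_+\circ M^n$ with $n$ large, we obtain $\Lambda_++\Lambda_-\ge c|\rho|$. The Lipschitz function $\Lambda=\Lambda_+-\Lambda_-$ then satisfies, for $|\rho|\le r$ with $r$ small,
$$\Lambda\circ\mathcal P\ge(\mu_u-Cr)\Lambda_+-(\mu_s^{-1}+Cr)\Lambda_-.$$
Consequently
$$\Lambda\circ\mathcal P\ge\max\{(\mu_u-Cr)\Lambda,\ (\mu_s^{-1}+Cr)\Lambda\},\qquad\Lambda\circ\mathcal P-\Lambda\ge c|\rho|.\tag{5}$$

### 2.2 Beams along a bundle of exact rays

Instead of centring a Gaussian on the orbit, we use a thin bundle of rays that passes beside it.

Choose a vector $\xi_0$ at bounce $0$ and let $\xi_n$, $n\in\mathbb Z$, be its images under (2), in Birkhoff coordinates. Excluding countably many directions, we may assume that $\xi_0$ is on no invariant half-line, that $v_n\ne0$ for all $n$, and that $y_n\ne0$ at all curved bounces. By Section 2.1 these quantities are comparable with $|\xi_n|$, uniformly in $n$. Up to bounded factors, $|\xi_n|$ grows by $\mu_u$ per period in the future and by $\mu_s$ per period in the past.

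Put
$$\eta=(\ln k)^{-3},\qquad\varrho=(k\eta)^{-1/2},\qquad w_n=\varrho|\xi_n|.$$
Let $N_-<0<N_+$ be the first returns to bounce $0$, backwards and forwards, at which $w_n\ge\eta$. We launch the rays $\rho_0+\varrho z\xi_0$, with $z$ near $1$, and follow them with the exact billiard map. Their bounces satisfy
$$\rho_n(z)=(q_n(z),p_n(z))=\rho_n+\varrho z\xi_n+O(w_n^2),\qquad N_-\le n\le N_+.\tag{6}$$

To see this, impose the itinerary of $\xi_0$, so that each step is one of finitely many analytic maps, and allow complex $z$ with $|z-1|\le1/2$. An error $O(w_i^2)$ made at step $i$ is amplified by $O(w_n/w_i)$. The sum of the $w_i$ between $0$ and $n$ is $O(w_n)$. Induction gives (6), and Cauchy's estimates give the same bound for the derivatives in $z$. The real rays do follow the imposed itinerary, because they miss each junction by a distance comparable with $w_n$.

The vectors $\xi_n$ belonging to one bounce of $\gamma$ are distinct. Their two tails grow geometrically, along different directions. Hence, for $z,z'$ in a sufficiently small fixed interval $I$ around $1$,
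$$|\rho_n(z)-\rho_{n'}(z')|\ge c\max(w_n,w_{n'})\qquad(n\ne n').\tag{7}$$

Define optical lengths by $S_0'=p_0(z)q_0'(z)$ and by adding chord lengths, so that $S_n'=p_nq_n'$ for all $n$. The central ray has length
$$T_*=S_{N_+}(1)-S_{N_-}(1)=T+O(\ln\ln k).$$

Let $\omega_n(z)$ be the direction of the $n$th chord and $\alpha_n(z)$ its angle. Then $|\alpha_n'|\asymp w_n$. Fix a real $\beta\in C_c^\infty(I)$ of unit norm. For $|\kappa-k|\le1$ we define the beam
$$u_n^\kappa(x)=C_n\sqrt{\frac k{2\pi}}\int\beta\,|\alpha_n'|^{1/2}e^{i\kappa s_n(x,z)}dz,\qquad s_n=S_n+\omega_n\cdot\big(x-X(q_n(z))\big),\tag{8}$$
with $|C_n|=1$. It solves $(\Delta+\kappa^2)u=0$ exactly, also at caustics.

The derivative $\partial_zs_n$ is $\alpha_n'$ times the signed distance from $x$ to the ray $z$. This gives three estimates, which also hold for $h\nabla u_n^\kappa$ with the corresponding leading term.

*Away from the rays.* At a distance $D\ge cw_n$ from the bundle, two integrations by parts give $|u_n^\kappa|\le C(kw_n)^{1/2}(kw_nD)^{-2}$. By convexity the rays meet the boundary only at two footprints, of size $O(w_n)$. Outside slightly enlarged footprints the boundary norm of the beam is therefore $O(1/kw_n^2)$.

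*At a reflection on a straight wall.* With $C_n=-C_{n-1}$, the beams $u_n^\kappa$ and $u_{n-1}^\kappa$ are odd mirror images and cancel exactly on the wall. By Plancherel's theorem each has norm $O(1)$ there.

*At a reflection on an arc.* Here $|q_n'|\asymp w_n$. For $x=X(q_n(z))$ the two phases have a unique critical point $z$, with
$$\partial_z^2s_n=\alpha_n'q_n'\cos\theta_n,\qquad\partial_z^2s_{n-1}=-\alpha_{n-1}'q_n'\cos\theta_n.$$
We apply stationary phase with the large parameter $kw_n^2$ and choose $C_n$ so that
$$e^{i\nu_n}:=C_ne^{\frac{i\pi}4\operatorname{sgn}(\alpha_n'q_n')}=-C_{n-1}e^{-\frac{i\pi}4\operatorname{sgn}(\alpha_{n-1}'q_n')}.$$
Then $u_n^\kappa=f_n^\kappa$ and $u_{n-1}^\kappa=-f_n^\kappa$ on the footprint, up to $O(1/kw_n^2)$ in $L^2$, where
$$f_n^\kappa(q_n(z))=\frac{\beta(z)\,e^{i\kappa S_n(z)+i\nu_n}}{\sqrt{\cos\theta_n(z)\,|q_n'(z)|}}.\tag{9}$$

The errors form two geometric series, with total $O(\eta)$. Put $U^\kappa=\sum_{N_-\le n<N_+}u_n^\kappa$. In $L^2(\partial\Omega)$ we obtain
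$$\begin{aligned}U^\kappa&=f^\kappa_{N_-}-f^\kappa_{N_+}+O(\eta),\\
h\partial_nU^\kappa&=-i\cos\theta\,\Big(f^\kappa_{N_-}+f^\kappa_{N_+}+2\!\!\sum_{\text{other arc bounces}}\!\!f^\kappa_n\Big)+\text{wall terms}+O(\eta).\end{aligned}\tag{10}$$
The first equation also holds for $h\partial_qU^\kappa$, with the packets multiplied by $ip$.

Different packets are almost orthogonal. Where two of them overlap, (7) says that their momenta differ by at least $c\max(w_n,w_{n'})$. One integration by parts then shows that their scalar product is $O(1/kw_nw_{n'})=O(\eta)$. This remains true with different values of $\kappa$, and with smooth factors depending on $z$.

## 3 Scar functions on the billiard boundary

We use Rellich's identity, valid for $u\in H^2(\Omega)$:
$$\int_{\partial\Omega}\Big[X\cdot\mathbf n\,(|\partial_nu|^2-|\partial_qu|^2)+2X\cdot\mathbf t\,\operatorname{Re}\partial_nu\,\partial_q\bar u\Big]=2\operatorname{Re}\int_\Omega\Delta u\;x\cdot\nabla\bar u.\tag{11}$$
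For a Dirichlet function it gives
$$\begin{aligned}\int_{\partial\Omega}X\cdot\mathbf n\,|\partial_nu|^2&=2k^2\|u\|^2+2\operatorname{Re}\int_\Omega(\Delta+k^2)u\;x\cdot\nabla\bar u,\\ \|\partial_nu\|&\le C\big(k\|u\|+h\|(\Delta+k^2)u\|\big).\end{aligned}\tag{12}$$

Let $b=\pi/T_*$, $t_-=S_{N_-}(1)$ and $U_\pm=e^{\mp ibt_-}U^{k\pm b}$. Define
$$\psi_0=\frac{U_+-U_-}{2i},\qquad\psi_c=\frac{U_++U_-}2.$$
Thus $\psi_0$ carries the window $\sin b(s_n-t_-)$, as in [5], and
$$(\Delta+k^2)\psi_0=2ikb\,\psi_c-b^2\psi_0.$$
The window is $O(\eta)$ on both end footprints. By (10), $\psi_0$ and $h\partial_q\psi_0$ are $O(\eta)$ in $L^2(\partial\Omega)$.

To impose the boundary condition exactly, let $\psi_1$ solve $(\Delta+(k+i)^2)\psi_1=0$ with the boundary values $e$ of $\psi_0$. Green's formula gives
$$2k\|\psi_1\|^2\le\|e\|\,\|\partial_n\psi_1\|,\qquad\|\nabla\psi_1\|^2\le k^2\|\psi_1\|^2+\|e\|\,\|\partial_n\psi_1\|.$$
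Eq (11) gives
$$\|\partial_n\psi_1\|^2\le C\big(\|\partial_qe\|^2+k^2\|\psi_1\|^2+\|\nabla\psi_1\|^2\big).$$
Together these imply $\|\psi_1\|+h\|\partial_n\psi_1\|=O(\eta)$.

The scar function is $\psi=\psi_0-\psi_1$. Up to $O(\eta)$ in $L^2$, its boundary function on the arcs is
$$\boxed{\;\varphi(q)=-2i\sum_n\sqrt{\frac{\cos\theta_n(z)}{|q_n'(z)|}}\;\beta(z)\,\sin\frac{\pi\,(S_n(z)-t_-)}{T_*}\;e^{ikS_n(z)+i\nu_n}\;}\tag{13}$$
where the sum runs over the arc bounces and $z$ solves $q_n(z)=q$. On the straight walls it is given by the integrals (8).

The phase $S_n=\int p\,dq$ is computed on the exact image of the bundle. The weighted average of [4] reproduces the cubic term of such an integral, whereas nothing is truncated here. No quantisation condition on $k$ is needed.

We now compute the dispersion. Green's formula gives
$$-4kb\,\langle U_+,U_-\rangle=\int_{\partial\Omega}\big(\partial_nU_+\,\overline{U_-}-U_+\,\overline{\partial_nU_-}\big).$$
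By (10) and almost orthogonality, only the two end packets contribute, up to $O(k\eta\ln k)$. They enter with opposite signs and with the factor $\int\beta^2e^{2ib(S_{N_\pm}-t_-)}dz$. This factor is $1+O(\eta)$ at both ends, because $2bT_*=2\pi$. Therefore
$$\|\psi_c\|^2-\|\psi_0\|^2=\operatorname{Re}\langle U_+,U_-\rangle=O(\eta\ln^2k)=O(1/\ln k).$$

Eq (13) and almost orthogonality also give $\|\varphi\|^2\ge c\ln k$. By (12), $\|\psi\|^2\ge c\ln k$. Hence
$$\sigma=b\,\big(1+O(\ln^{-2}k)\big).$$

Finally, up to the errors already counted, each term of $\varphi$ has position and momentum within $O(\eta)$ of a bounce of $\gamma$. The Husimi mass outside a fixed neighbourhood of the bounces is thus $O(\eta^2)$. This proves (a).

### 3.1 Transport of the Husimi distribution

We turn to (b). Consider a normalised confined sequence with $\sigma T\to s<\infty$. We must show that $s\ge\pi$, and we may pass to subsequences freely.

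Let $P=\sqrt{-\Delta}$ and $\delta=(\ln k)^{-1/4}$. The part of $\psi$ outside the window $|P-k|\le\delta$ has norm $O(1/\delta T)$. By (12), so has its boundary function. Since $(\delta T)^{-2}=o(1/\ln k)$, we discard this part without affecting confinement.

Put $\varphi_1=Th\,\partial_n(P-k)\psi$. Eq (12) gives
$$\int X\cdot\mathbf n\,|\varphi|^2\to2,\qquad\limsup\int X\cdot\mathbf n\,|\varphi_1|^2\le2s^2.$$

An oriented line has coordinates $\alpha$ and $m=-\omega_\alpha^\perp\cdot x$, where $\omega_\alpha=(\cos\alpha,\sin\alpha)$ and $x$ is any of its points. Fix a chord of $\gamma$ and one of its ends. Let $E$ be the operator with kernel
$$(k/2\pi)^{1/2}\chi_1(\alpha)\chi_2(q)\,e^{i\mathcal S/h},\qquad\mathcal S=-\omega_\alpha\cdot X(q).$$
The smooth cutoffs have small support, and equal one near the direction of the chord and near the chosen end.

The line through $X(q)$ with direction $\alpha$ has coordinates $(\alpha,\partial_\alpha\mathcal S)$ and Birkhoff coordinates $(q,-\partial_q\mathcal S)$. Both parametrisations are bi-Lipschitz, since $|\partial_\alpha\partial_q\mathcal S|=\cos\theta$. A Lipschitz function $\Phi$ supported close to the chord can therefore be read in either set of coordinates. We claim that
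$$\int\Phi\,|\mathcal WE\varphi|^2d\alpha\,dm=Q(\Phi)+O(\sqrt h\operatorname{Lip}\Phi)\|\varphi\|^2,\qquad Q(\Phi):=\int\Phi\,|\mathcal W\varphi|^2\frac{dq\,dp}{\cos\theta}.\tag{14}$$

The proof uses wave packets, as is customary for $C^{1,1}$ coefficients [15]. In the kernel of $\mathcal WE\mathcal W^*$, rescale both integration variables by $\sqrt h$ and remove the linear part of the phase. The remaining integrand is smooth in the angle. Its second derivative in the position has uniformly bounded variation, even across a junction. Three integrations by parts in each variable bound the kernel by
$$\frac{C}{h\,(1+|a_1|)^3(1+|a_2|)^3},\qquad a_1=\frac{m-\partial_\alpha\mathcal S}{\sqrt h},\quad a_2=\frac{p+\partial_q\mathcal S}{\sqrt h}.$$
The values of $\Phi$ at $(\alpha,m)$ and at $(q,p)$ differ by at most $C\sqrt h\operatorname{Lip}\Phi\,(|a_1|+|a_2|)$. Schur's test shows that $E$ is bounded and that $\Phi$ commutes with $\mathcal WE\mathcal W^*$ up to $O(\sqrt h\operatorname{Lip}\Phi)$.

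It remains to compute $E^*E$. In its kernel, write $\omega_\alpha\cdot(X(q)-X(q'))=(q-q')p$ and integrate over $p$ instead of $\alpha$. The resulting amplitude is smooth and compactly supported in $p$, and Lipschitz in $q,q'$. On the diagonal it equals $B=\chi_1^2\chi_2^2/\cos\theta$. Schur's test gives $E^*E=B(q,-ih\partial_q)+O(h)$, and hence $\mathcal WE^*E=B\,\mathcal W+O(\sqrt h)$. This proves (14).

The two ends of a chord are linked by the null field equation [16]. By Green's formula, an eigenfunction $u$ of wavenumber $\kappa$ satisfies $\int e^{-i\kappa\omega\cdot X}\partial_nu\,dq=0$ for every unit vector $\omega$. Expanding in $\kappa-k$ gives
$$\sum_{n\ge0}\frac{(-i)^n}{n!}\int(\omega\cdot X)^ne^{-ik\omega\cdot X}\,h\partial_n(P-k)^n\psi\;dq=0.$$
By (12), the $n$th boundary function has norm $O(\delta^{n-1}/T)$ for $n\ge1$.

Apply $\mathcal W$ in the variable $\alpha$, and restrict to the disc $D_r$ of radius $r$ around chord $j$. Boundary points at a distance greater than $Cr$ from its ends contribute $O(h^\infty)$, by integration by parts in $\alpha$. The factor $(\omega\cdot X)^n$ is a sum of products of functions of $\alpha$ and of $q$, so it costs at most $C^n$ in norm. Near the ends, $\omega\cdot X$ equals two constants that differ by $\ell_j$, up to products of size $O(r)$.

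Denote $\mathcal WE\varphi$ at the two ends by $A^{\rm out}$ and $A^{\rm in}$, and use a subscript $1$ for $\varphi_1$. Applying the expansion to $\psi$ and to $(P-k)\psi$, we get in $L^2(D_r)$
$$A^{\rm out}+A^{\rm in}=-\frac{i\ell_j}{T}A_1^{\rm out}+O\Big(\frac{r+\delta}T\Big),\qquad A_1^{\rm out}+A_1^{\rm in}=O(\delta).\tag{15}$$
For $\Phi$ supported close to a bounce, (14) and (15) imply
$$|Q(\Phi\circ\mathcal B)-Q(\Phi)|\le C\big(T^{-1}\sup|\Phi|+\sqrt h\operatorname{Lip}\Phi\big).\tag{16}$$
The same holds for $\varphi_1$, with $\delta$ in place of $T^{-1}$.

Take weak limits of $|\mathcal W\varphi|^2/\cos\theta$ and $|\mathcal W\varphi_1|^2/\cos\theta$. By (16), their atoms $f$ and $f_1$ at the bounces are constant along each of the orbits to which the state is confined. Give each orbit the positive weight $\sum_j(X\cdot\mathbf n)(q_j)\cos\theta_j$, summed over a primitive period. Then the weighted sum of $f$ is $2$, by confinement, and that of $f_1$ is at most $2s^2$. So for one of these orbits, which we again call $\gamma$,
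$$f>0,\qquad f_1\le s^2f.\tag{17}$$
All these orbits have the same $T$.

We can now sharpen (16). By (14) and (15), for large $k$ the norm of $A^{\rm out}+A^{\rm in}$ on $D_r$ is at most $a\ell_j/T$, where $a=a(r)\to\sqrt{f_1}$ as $r\to0$. Expand $|A^{\rm out}|^2$ and use $2a\|\Phi A^{\rm in}\|/T\le\|\Phi A^{\rm in}\|^2+a^2/T^2$. For $|\Phi|\le1$ supported in $D_r$, this yields
$$|Q(\Phi\circ\mathcal B)-Q(\Phi)|\le\ell_j\Big(Q(\Phi^2)+\frac{a^2}{T^2}\Big)+C\big(T^{-2}\sup|\Phi|+\sqrt h\operatorname{Lip}\Phi\big).\tag{18}$$

### 3.2 A junction cannot trap a wave

The errors in (18) are too large at distances of order $\sqrt h$ from the orbit, where diffraction acts. We show that no mass remains there:
$$\int_{|\rho|\le K\sqrt h}|\mathcal W\varphi|^2\to0\qquad\text{for every fixed }K.\tag{19}$$

Near bounce $j$, multiply $\varphi$ by $e^{-ip_j(q-q_j)/h}$ and rescale it isometrically to the variable $y=(-1)^j\cos\theta_j\,(q-q_j)/\sqrt h$. Let $G_j\in L^2(\mathbb R)$ be the weak limits. The rescaled Husimi distributions converge pointwise and boundedly. If (19) fails, then $G_0\ne0$.

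Test (15) against a smooth packet of angular width $\sqrt h$ centred on chord $j$. After rescaling, the second order part of $k\,\omega\cdot X$ is
$$-\tfrac12x_jv^2+vy+\tfrac12V_j(y)\qquad\text{and}\qquad-\tfrac12x_{j+1}v^2+vy-\tfrac12V_{j+1}(y)$$
at the two ends. Here $x_{j+1}-x_j=\ell_j$ and $V_j(y)=yN_j(y)/d_j$. The images of the packet under $E^*$ converge in $L^2$, because they converge pointwise and decay rapidly in $y$, uniformly in $k$. We obtain
$$e^{iV_{j+1}/2}G_{j+1}=c_j\,e^{-i\ell_j\hat v^2/2}\,e^{-iV_j/2}G_j,\qquad\hat v=-i\partial_y,\quad c_j\neq0.\tag{20}$$

Thus $G_0$ is a square integrable eigenfunction of the quantisation of (2). If $\gamma$ avoids the junctions, this operator is unitarily equivalent to a dilation, up to a phase, and has no eigenfunction. Suppose from now on that $\gamma$ hits a junction.

We first need a moment bound. Let $\zeta$ be a cutoff supported in $|\rho|\le r$ and equal to one for $|\rho|\le r/2$. Apply (16) over a period to $\Phi=\zeta\arctan(\Lambda/K\sqrt h)$. This gives
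$$Q(\Phi\circ\mathcal P-\Phi)\le C/K+o(1).$$
By (5), the integrand is nonnegative for $|\rho|\le cr$, and it is at least $c|\rho|/K\sqrt h$ for $|\rho|\le K\sqrt h$. The region $|\rho|>cr$ contributes $o(1)$ by confinement. Letting $k\to\infty$ and then $K\to\infty$, we find that the Husimi distribution of $G_0$ has a finite first moment.

Equivalently, $G_0$ belongs to the space where $|y|^{1/2}G$ and $|\hat v|^{1/2}G$ are square integrable. This space lies halfway, by interpolation, between $L^2$ and $\{G:\ G,yG,G'\in L^2\}$. The operators in (20) are bounded on both of these, since $|V_j'|\le C|y|$. The means of $y$, $|y|$ and $\hat v$ are continuous on the intermediate space. Ehrenfest's relations therefore extend to our states by density.

Let $\bar y_i$ and $\langle|y|\rangle_i$ be the normalised means at the curved bounces. Put $g_i=1/\tau_i+1/\tau_{i-1}$, so that $g_i\le1/d_i$ by (3). Ehrenfest's relations read
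$$\frac{\bar y_{i+1}}{\tau_i}+\frac{\bar y_{i-1}}{\tau_{i-1}}=\begin{cases}-(2/d_i-g_i)\,\bar y_i&\text{inside an arc},\\[2pt]-(1/d_i-g_i)\,\bar y_i-\epsilon_i\langle|y|\rangle_i/d_i&\text{at a junction}.\end{cases}\tag{21}$$

Inside an arc the modulus of the right side is at least $g_i|\bar y_i|$. At a junction it is at least
$$g_i|\bar y_i|+\frac{\langle|y|\rangle_i-|\bar y_i|}{d_i}.$$
Summed over a period, the moduli of the left sides are at most $\sum g_i|\bar y_i|$. It follows that $\langle|y|\rangle_i=|\bar y_i|$ at every junction.

Then (21) says that $\bar y$ is a periodic solution of the classical equation (2). But $M$ fixes no nonzero vector, so $\bar y=0$. This forces $\langle|y|\rangle_i=0$ at a junction, which is impossible for a nonzero function in $L^2$. Eq (19) follows.

### 3.3 The minimum dispersion

Fix $s_0<\pi$, a large $K$ and a small $r$, and now put $b=s_0/T$. With $\ln_+x=\ln\max(x,1)$, define
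$$t(\rho)=\frac1{\lambda_u}\ln_+\frac{\Lambda}{K\sqrt h}-\frac1{\lambda_s}\ln_+\frac{-\Lambda}{K\sqrt h},\qquad F=\zeta\,b\tan\big(b(t-t_0)\big),$$
where $t_0=\frac14(\lambda_u^{-1}-\lambda_s^{-1})\ln k$. On the support of $\zeta$ we have $|t-t_0|\le T/2$. Hence
$$|F|\le\frac CT,\qquad\sqrt h\operatorname{Lip}F\le\frac{C}{KT^2}+o(T^{-2}),$$
where $C$ depends on $s_0$ but not on $K$ or $r$.

By (5), $t\circ\mathcal P\ge t$ for $|\rho|\le r$. Moreover,
$$t\circ\mathcal P-t\ge L-Cr\qquad\text{for }C'K\sqrt h\le|\rho|\le r.$$
This follows from the first inequality in (5) if $\Lambda\ge K\sqrt h$ or $\Lambda\circ\mathcal P\le-K\sqrt h$. In the remaining case $t\le0\le t\circ\mathcal P$. For $C'$ large, the second inequality in (5) then forces $\Lambda\circ\mathcal P\ge\mu_uK\sqrt h$ or $\Lambda\le-\mu_sK\sqrt h$, and either suffices.

Where $\zeta=1$ we have $dF/dt=b^2+F^2$. This derivative changes by a factor $1+O(b)$ over a bounded interval of $t$. The region $|\rho|\le C'K\sqrt h$ has mass $o(1)$ by (19), and there $F\circ\mathcal P-F\ge0$. The region $|\rho|\ge cr$ has mass $o(1/T)$ by confinement, and there $F\circ\mathcal P-F=O(1/T)$. Therefore
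$$Q(F\circ\mathcal P)-Q(F)\ge(L-Cr)\big(b^2f+Q(F^2)\big)-o(T^{-2}).$$

On the other hand, (16) shows that $Q(F^2\circ\mathcal B^i)=Q(F^2)+O(T^{-3})$ within a period. Summing (18) over the chords, with $r$ enlarged by a fixed factor, gives
$$Q(F\circ\mathcal P)-Q(F)\le L\Big(Q(F^2)+\frac{a^2}{T^2}\Big)+\frac C{KT^2}+o(T^{-2}).$$

We compare the two bounds and use $Q(F^2)\le C/T^2$. Letting first $k\to\infty$, and then $K\to\infty$ and $r\to0$, we obtain $s_0^2f\le f_1$. By (17), $s\ge s_0$. Since $s_0<\pi$ was arbitrary, (b) is proved. ∎

A diagonal argument gives a quantitative form. For each $s_0<\pi$ there are a neighbourhood of the bounces and a constant $c>0$ with the following property. For large $k$, every normalised state with $\sigma\le s_0/T$ has Husimi mass at least $c/\ln k$ outside that neighbourhood. This applies in particular to exact eigenfunctions.

### 3.4 Examples

Take the stadium with unit discs centred at $(\pm1,0)$. The double diamond has bounces $0,\dots,5$ at
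$$(1,1),\quad(2,0),\quad(1,-1),\quad(-1,1),\quad(-2,0),\quad(-1,-1).$$
Its length is $8\sqrt2$, and it hits all four junctions. All $d_j$ equal $1/\sqrt2$, and $\epsilon_0=\epsilon_3=-1$, $\epsilon_2=\epsilon_5=1$.

In units of $d_j$, write $A=\binom{1\ \,0}{2\ \,1}$ and $D_l=\binom{1\ \,l}{0\ \,1}$. Following the signs as in Section 2.1, the unstable half-line reflects on the arc when it enters a cap and on the straight wall when it leaves. The stable half-line does the opposite. Over half the orbit both give $\operatorname{tr}(A^2D_4)=18$, so
$$\sigma_{\min}\sim\frac{\pi\ln(9+4\sqrt5)}{4\sqrt2\,\ln k}.$$

Treating all the junctions as arcs, or all as straight walls, would give $\operatorname{tr}(A^3D_2)=\operatorname{tr}(AD_6)=14$. The true minimum is about ten per cent larger than either smooth prediction.

If instead the four junctions are assigned an intermediate curvature $c$, the trace becomes $64c(1-c)-14$. The orbit is then elliptic for $1/4<c<3/4$, $c\ne1/2$. So part (b) cannot be obtained by smoothing the table.

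The two exponents can differ. Take the convex hull of this stadium and a smaller disc inscribed in the corner formed by the lines $x=2$ and $y=-1$. The orbit survives. Bounce $2$ is now on a straight wall, and bounce $1$ is a junction with $\epsilon_1=-1$. The unstable half-line meets arcs at bounces $0$ and $4$, and the stable one at bounces $4$ and $5$. Over the whole orbit the traces are
$$\operatorname{tr}(AD_4AD_8)=178,\qquad\operatorname{tr}(A^2D_{12})=50.$$
The harmonic mean in (1) is therefore needed.

## 4 Conclusions

We have given a boundary expression for scar functions that uses the exact nonlinear ray dynamics, has a proved error bound, and is available at every large wavenumber. It applies to every unstable periodic orbit of the stadium. At a junction the manifolds fold, so that only one unstable and one stable half-line survive. The harmonic mean of their exponents replaces the Lyapunov exponent.

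No confined state has asymptotically smaller dispersion. The main step is that the quantised fold has no bound state, which follows from Ehrenfest's relations and the defocusing inequality (3).

The lower bound concerns states whose exterior mass is $o(1/\ln k)$. Whether the same constant holds when this mass merely tends to zero depends on the global dynamics of the stadium, and is not decided here.
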